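\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fun}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\coact}{\mathrm{coact}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rad}{Rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
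\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the modularization theorem for small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gainutdinov, Lentner and Ohrmann modularize the representation category of a small quantum group $u$ by restriction to a quasi-Hopf algebra $\bar u$. We derive their theorem from the rank of the monodromy matrix of $u$, which can be read off from the triangular decomposition. Comparing this rank with the dimension of $\bar u$ shows at once that $\bar u$ embeds into $u$, that its braiding is non-degenerate, and that the coends are related as required. The assertions on ribbon structures need the twist to be trivial on the transparent modules. We show that this condition is necessary and sufficient, and that it does not follow from the hypothesis in the original statement.
\end{abstract}

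\maketitle
\tableofcontents

\section{Introduction}

The modules over a finite-dimensional ribbon Hopf algebra form a ribbon category. Such a category, semisimple or not, is called \emph{modular} if the Hopf pairing on its coend is non-degenerate \cite{KL01}. For small quantum groups at roots of unity of even order this usually fails. Lentner and Ohrmann \cite{LO17} determined the $R$-matrices of Lusztig's form on the extended small quantum groups $u=u_q(\g,\Lambda)$, and found that the obstruction is a finite group $T$ of one-dimensional transparent modules.

Gainutdinov, Lentner and Ohrmann \cite{GLO18} remove this obstruction. They construct a quasi-Hopf algebra $\bar u$ and an algebra embedding $M\colon\bar u\to u$. Their main theorem \cite[Thm.\,6.7]{GLO18} says that $\DD=\Rep_{\bar u}$ is modular and that restriction along $M$ is a non-semisimple modularization of $\CC=\Rep_u$, a notion modelled on \cite{Bru00}. The proof checks relations in a twisted Drinfeld double, and then uses Shimizu's theorem on the M\"uger center of Yetter-Drinfeld categories \cite[Thm.\,6.2]{Shi16} and exact sequences of tensor categories \cite{BN11}. Later approaches to these modular categories use de-equivariantization \cite{Neg18,Neg23}, M\"uger centralizers \cite{LW22a}, or local modules \cite{LW22b,SY26}. They obtain non-degeneracy from structural results on M\"uger centers.

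The proof given here uses none of these tools. Put $N=\dim u/|T|$. There is an evident braided tensor functor $\CC\to\DD$, so the Hopf pairing $\omega_\CC$ is pulled back from $\omega_\DD$. The rank of $\omega_\CC$ is the rank of $R_{21}R$, and the triangular decomposition shows that this is $N$. Counting generators shows $\dim\bar u\le N$. Therefore
\[
N=\rk\omega_\CC\le\rk\omega_\DD\le\dim\bar u\le N .
\]
Equality throughout gives the non-degeneracy of $\DD$, the injectivity of $M$ and the isomorphism of coends. It also identifies $M(\bar u)$ as an algebra of $T$-invariants, which settles the ribbon structure.

The individual ingredients have the following sources. The algebra $\bar u$, the formulas for $M$ and for the cocycles, and the comparison map between the coends are due to \cite{GLO18}; we prove all the properties of them that we use. Describing (quasi-)quantum groups by Yetter-Drinfeld modules in a pointed braided category is by now standard, see \cite{Shi16,LW22a,CLR23}. Our computation of $R_{21}R$ is the one by which \cite[Sec.\,5.1]{LO17} decides factorizability, except that we keep track of the rank. Realizing a de-equivariantization by invariants is also a known idea, compare \cite{AGP14,Neg18}. What we add is the dimension count, which to our knowledge has not been used for this theorem.

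The original statement needs one correction. It assumes only that the quadratic form of the braiding is trivial on $T$. Under this assumption we prove all of its assertions that do not involve the twist. The remaining assertions hold if and only if the twist is trivial on $T$ as well. This is the condition found in the semisimple case in \cite[Prop.\,3.1]{GLO18}, and it holds for the distinguished family with $\Lambda$ the weight lattice. It can fail, and then $\DD$ need not be ribbon at all (Example~\ref{ex:counter}). Negron \cite{Neg18} pointed out the same failure for de-equivariantizations of big quantum groups that are not simply-connected.

\medskip
In Section~\ref{sec:prelim} we state the standard facts that we take from the literature.

In Section~\ref{sec:vect} we modularize the Cartan part.

In Sections~\ref{sec:quasi} and~\ref{sec:qg} we prove the dimension bound and the rank formula.

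In Section~\ref{sec:mod} we state and prove the main theorem.

In Section~\ref{sec:ribbon} we examine the condition on the twist. The proof of the main theorem does not depend on this section.

\section{Preliminaries}\label{sec:prelim}

All algebras and modules are finite-dimensional over $\C$, and all cochains are normalized.

\subsection{Graded vector spaces}
Let $A$ be a finite abelian group, written additively, and let $(\omega,\sigma)$ be an abelian $3$-cocycle on $A$. The category $\V=\Vect_A^{(\omega,\sigma)}$ of $A$-graded vector spaces has associator and braiding
\[
(x\otimes y)\otimes z\mapsto\omega(|x|,|y|,|z|)\,x\otimes(y\otimes z),\qquad
c^0(x\otimes y)=\sigma(|x|,|y|)\,y\otimes x .
\]
Its simple objects are denoted by $\C_\lambda$ for $\lambda\in A$. It is the representation category of the quasi-Hopf algebra $\C^A_\omega$, which is spanned by orthogonal idempotents $\delta_\lambda$. We normalize the antipode by $\alpha=1$, so that $\ev\colon X^\vee\otimes X\to\II$ is the usual evaluation.

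\subsection{Doubles and Yetter-Drinfeld modules}
Let $\B$ be a Hopf algebra in $\V$. A \emph{Yetter-Drinfeld module} over $\B$ is an object $X$ of $\V$ with a left action $\act_X$ and a left coaction $\coact_X(x)=x_{(-1)}\otimes x_{(0)}$, such that
\begin{equation}\label{eq:YD}
\coact_X(b\cdot x)=b_{(1)}x_{(-1)}S(b_{(3)})\otimes b_{(2)}\cdot x_{(0)} .
\end{equation}
This is read as an identity of morphisms in $\V$. Thus each homogeneous summand on the right carries a scalar coming from $\omega$ and $\sigma$. We use the following three facts.

\begin{enumerate}[(a)]
\item \cite{BN02} The Radford biproduct $H=\B\#\C^A_\omega$ is a quasi-Hopf algebra. The tensor category $\Rep_H$ is that of $\B$-modules in $\V$, where $b\#\delta_\lambda$ acts by $x\mapsto b\cdot(\delta_\lambda x)$.

\item \cite{HN99,Maj98} The Drinfeld double $D(H)$ is a quasi-triangular quasi-Hopf algebra, generated by $H$ and the image of a linear map $\Gamma\colon H^*\to D(H)$. Its modules form the Drinfeld center of $\Rep_H$. For dual bases $h_i$, $h^i$, the half-braiding $c_{X,Y}\colon X\otimes Y\to Y\otimes X$ of a $D(H)$-module $X$ with an $H$-module $Y$ is given by
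\begin{equation}\label{eq:Gamma}
c_{X,Y}^{-1}(y\otimes x)=\sum_i\Gamma(h^i)x\otimes h_iy .
\end{equation}
The $R$-matrix is the one that induces the braiding $c$.

\item \cite[Prop.\,3.6.1]{Bes97}, \cite[Prop.\,3.36]{Lau20} Regard $\C_\mu$ as a $\B$-module with trivial action. The objects $X$ of the center with $c_{X,\C_\mu}=c^0_{X,\C_\mu}$ for all $\mu$ form a braided tensor subcategory. They are the same as the Yetter-Drinfeld modules over $\B$, where the coaction and the half-braiding determine each other by
\begin{equation}\label{eq:half}
c_{X,Y}=(\act_Y\otimes\id_X)\circ(\id_\B\otimes c^0_{X,Y})\circ(\coact_X\otimes\id_Y).
\end{equation}
\end{enumerate}
Here and below we omit associators from such formulas.

\subsection{The coend}
Let $K$ be a quasi-triangular quasi-Hopf algebra and $\CC=\Rep_K$. The coend $\FF_\CC=\int^{X}X^\vee\otimes X$ is computed on the underlying vector spaces. It is the space $K^*$, and its structure maps $i_X\colon X^\vee\otimes X\to\FF_\CC$ send $f\otimes x$ to the matrix coefficient $h\mapsto f(hx)$, see \cite{FGR17}. In particular $\dim\FF_\CC=\dim K$, and $i_K$ is surjective.

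The coend is a Hopf algebra in $\CC$ with a Hopf pairing $\omega_\CC$ \cite{KL01}. Its unit is $i_\II$, and the other structure maps are defined by
\begin{equation}\label{eq:coend}
\begin{aligned}
m\circ(i_X\otimes i_Y)&=i_{Y\otimes X}\circ(\id_{X^\vee}\otimes c_{X,Y^\vee\otimes Y}),\\
\Delta\circ i_X&=(i_X\otimes i_X)\circ(\id_{X^\vee}\otimes\coev_X\otimes\id_X),\qquad \epsilon\circ i_X=\ev_X,\\
\omega_\CC\circ(i_X\otimes i_Y)&=(\ev_X\otimes\ev_Y)\circ(\id_{X^\vee}\otimes c_{Y^\vee,X}\,c_{X,Y^\vee}\otimes\id_Y).
\end{aligned}
\end{equation}
The radical $\Rad(\omega_\CC)$ is the kernel of the adjoint morphism $\FF_\CC\to\FF_\CC^\vee$. Since $\alpha=1$ for all our algebras, it is the left radical of $\omega_\CC$ as a bilinear form on $K^*$. If $K$ is an ordinary Hopf algebra, the last line of \eqref{eq:coend} reads $\omega_\CC(\varphi\otimes\psi)=(\varphi\otimes\psi S)(R_{21}R)$, so that
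\begin{equation}\label{eq:rankpairing}
\rk\omega_\CC=\rk(R_{21}R).
\end{equation}

\begin{definition}[{\cite[Def.\,6.3, 6.5]{GLO18}}]
A finite ribbon category $\DD$ is \emph{modular} if $\omega_\DD$ is non-degenerate. A ribbon functor $\fun\colon\CC\to\DD$ is a \emph{modularization} if $\DD$ is modular and $\fun(\FF_\CC/\Rad(\omega_\CC))\cong\FF_\DD$ as Hopf algebras in $\DD$.
\end{definition}

\section{Modularization of $\Vect_A^{(1,\sigma)}$}\label{sec:vect}

Let $\sigma$ be a bicharacter of $A$, and put
\[
Q(\lambda)=\sigma(\lambda,\lambda),\qquad \beta(\lambda,\mu)=\sigma(\lambda,\mu)\sigma(\mu,\lambda),\qquad T=\Rad(\beta),\qquad\bar A=A/T .
\]
Suppose that $Q|_T=1$. Then $\sigma$ is alternating on $T$, so $\sigma(t,t')=\eta(t,t')/\eta(t',t)$ for some $2$-cocycle $\eta$ on $T$. For instance, split $T$ into cyclic groups and take the part of $\sigma$ above the diagonal.

Choose a representative $\lambda'\in A$ for each coset $\bar\lambda\in\bar A$, with $0'=0$. Define elements of $T$ by $t_\lambda=\lambda-\lambda'$ and $r(\lambda,\mu)=\lambda'+\mu'-(\lambda+\mu)'$. The cochains of \cite[App.\,A]{GLO18} are
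\begin{align*}
\bar\sigma(\bar\lambda,\bar\mu)&=\sigma(\lambda',\mu'),\qquad
\bar\omega(\bar\lambda,\bar\mu,\bar\nu)=\sigma(\nu',r(\lambda,\mu))\,
\frac{\eta(r(\lambda,\mu+\nu),r(\mu,\nu))}{\eta(r(\lambda+\mu,\nu),r(\lambda,\mu))},\\
\kappa(\lambda,\mu)^{-1}&=\sigma(t_\lambda,\mu)\,\eta(t_\mu,t_\lambda)\,\eta(r(\lambda,\mu),t_\lambda+t_\mu).
\end{align*}

\begin{lemma}\label{lm:kappa}
The pair $(\bar\omega,\bar\sigma)$ is an abelian $3$-cocycle on $\bar A$. Reducing degrees modulo $T$ is a braided tensor functor $F\colon\Vect_A^{(1,\sigma)}\to\Vect_{\bar A}^{(\bar\omega,\bar\sigma)}$ with monoidal structure
\[
\tau_{X,Y}\colon F(X)\otimes F(Y)\to F(X\otimes Y),\qquad x\otimes y\mapsto\kappa(|x|,|y|)\,x\otimes y .
\]
\end{lemma}

\begin{proof}
Write $dk(\lambda,\mu,\nu)=k(\mu,\nu)k(\lambda,\mu+\nu)/\bigl(k(\lambda,\mu)k(\lambda+\mu,\nu)\bigr)$. The axioms of a braided tensor functor for $(F,\tau)$ are
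\begin{equation}\label{eq:kappa}
\bar\sigma(\bar\lambda,\bar\mu)=\sigma(\lambda,\mu)\frac{\kappa(\lambda,\mu)}{\kappa(\mu,\lambda)},\qquad
\bar\omega(\bar\lambda,\bar\mu,\bar\nu)=d(\kappa^{-1})(\lambda,\mu,\nu).
\end{equation}
These equations also show that the pull-back of $(\bar\omega,\bar\sigma)$ to $A$ is an abelian cocycle, and hence that $(\bar\omega,\bar\sigma)$ is one. So it suffices to check them.

We have $\sigma(t,\lambda)=\sigma(\lambda,t)^{-1}$ for $t\in T$. Hence the right-hand side of the first equation is
\[
\sigma(\lambda,\mu)\,\sigma(\lambda,t_\mu)^{-1}\sigma(t_\lambda,\mu)^{-1}\sigma(t_\lambda,t_\mu)=\sigma(\lambda',\mu').
\]
For the second, write $\kappa^{-1}=k_1k_2$ with $k_1(\lambda,\mu)=\sigma(t_\lambda,\mu)$. From $t_{\lambda+\mu}=t_\lambda+t_\mu+r(\lambda,\mu)$ we get $dk_1=\sigma(\nu,r(\lambda,\mu))$. In the twisted group algebra with $z_tz_{t'}=\eta(t,t')z_{t+t'}$ we have $z_{r(\lambda,\mu)}z_{t_\mu}z_{t_\lambda}=k_2(\lambda,\mu)z_{t_{\lambda+\mu}}$. Applying this twice gives
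\[
z_{r(\lambda,\mu+\nu)}\,z_{r(\mu,\nu)}\,z_{t_\nu}z_{t_\mu}z_{t_\lambda}
=dk_2(\lambda,\mu,\nu)\;z_{r(\lambda+\mu,\nu)}\,z_{t_\nu}\,z_{r(\lambda,\mu)}\,z_{t_\mu}z_{t_\lambda}.
\]
Moving $z_{t_\nu}$ past $z_{r(\lambda,\mu)}$ produces the factor $\sigma(t_\nu,r(\lambda,\mu))$. So $dk_2$ is the fraction in $\bar\omega$ divided by this factor, and $dk_1\,dk_2=\bar\omega$.
\end{proof}

From now on only \eqref{eq:kappa} is used, so any other solution of these equations would serve equally well.

\section{The quasi-Hopf algebra $u(\omega,\sigma)$}\label{sec:quasi}

Let $V=\bigoplus_{i=1}^n\C F_i$ be an object of $\Vect_A^{(\omega,\sigma)}$ with homogeneous $F_i$. Its Nichols algebra $\B=\B(V)$ is the tensor algebra of $V$ modulo the kernel of the quantum symmetrizers. We assume that $d:=\dim\B$ is finite, and fix a basis of $\B$ consisting of monomials $b$ in the $F_i$. Then the elements $b\#\delta_\lambda$ form a basis of $H=\B\#\C^A_\omega$, and $(b\#\delta_\lambda)^*$ denotes the dual basis. We abbreviate $\Gamma_b:=\Gamma((b\#\delta_0)^*)$.

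\begin{definition}[{\cite[Sec.\,5.5]{GLO18}}]
The algebra $u(\omega,\sigma)$ is the quotient of $D(H)$ by the relations
\[
\Gamma((1\#\delta_\mu)^*)=\sum_{\lambda\in A}\sigma(\lambda,\mu)^{-1}\delta_\lambda\qquad(\mu\in A).
\]
\end{definition}

By \eqref{eq:Gamma}, these relations say precisely that $c_{X,\C_\mu}=c^0_{X,\C_\mu}$. So by (c), \emph{the modules over $u(\omega,\sigma)$ are the Yetter-Drinfeld modules over $\B$}. As these are closed under tensor products and duals, the quasi-triangular quasi-Hopf structure of $D(H)$ passes to the quotient.

\begin{lemma}\label{lm:dim}
The algebra $u(\omega,\sigma)$ is generated by $H$ and the elements $\Gamma_b$, and $\dim u(\omega,\sigma)\le|A|\,d^2$.
\end{lemma}

\begin{proof}
For the regular module $Y=\B$, Eq.~\eqref{eq:Gamma} gives
\begin{equation}\label{eq:Gammab}
c_{X,\B}^{-1}(1\otimes x)=\sum_b\Gamma_b\,x\otimes b .
\end{equation}
The half-braiding with $\B\otimes\C_\mu$ is composed of $c_{X,\B}$, $c^0_{X,\C_\mu}$ and associators. Evaluating \eqref{eq:Gamma} at $y=1\otimes1\in\B\otimes\C_\mu$ therefore shows $\Gamma((b\#\delta_\mu)^*)\in\Gamma_b\,\C^A$. This proves the first claim.

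Let $x$ be a homogeneous vector in a Yetter-Drinfeld module, and write $\coact(x)=\sum_bb\otimes x_b$. The span $C$ of the $d$ homogeneous vectors $x_b$ contains $x$ by the counit axiom, and is a subcomodule by coassociativity. By \eqref{eq:YD}, the submodule $\B\cdot C$ is again a subcomodule. So $x$ generates a $u(\omega,\sigma)$-module of dimension at most $d^2$. The regular module is generated by the $|A|$ homogeneous vectors $\delta_\lambda$, and the bound follows.
\end{proof}

\section{Quantum groups $u_q(\g,\Lambda)$ and their monodromy}\label{sec:qg}

Let $u=u_q(\g,\Lambda)$ be an extended small quantum group with an $R$-matrix $R=R_0\bar\Theta$ as in \cite{LO17}. Its Cartan part is a group algebra $u^0=\C[G]$, which we identify with $\C^A$ for $A=\widehat G$. An element $h\in u$ has degree $\gamma\in A$ if $h\delta_\lambda=\delta_{\lambda+\gamma}h$ for all $\lambda$. We use only the following standard properties \cite{Lus93,LO17}, with $u^+$ and $u^-$ labelled as in \cite[Sec.\,5]{GLO18}.

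\begin{enumerate}[(Q1)]
\item Multiplication gives linear isomorphisms $u^-\otimes u^0\otimes u^+\cong u\cong u^+\otimes u^0\otimes u^-$.
\item We have $R_0=\sum_{\lambda,\mu}\sigma(\lambda,\mu)\,\delta_\lambda\otimes\delta_\mu$ for a bicharacter $\sigma$ of $A$, and $\bar\Theta=\sum_ax_a\otimes y_a$ with $(\id\otimes\epsilon)\bar\Theta=1$. Here $(x_a)$ and $(y_a)$ are bases of $u^+$ and $u^-$, where $x_a$ has degree $\gamma_a$ and $y_a$ has degree $-\gamma_a$.
\item The algebra $u^-$ is the Nichols algebra $\B=\B(V)$ in $\Vect_A^{(1,\sigma)}$ of the span $V$ of its generators $F_i$, and $u^-u^0$ is the Hopf subalgebra $H=\B\#\C^A$.
\end{enumerate}
In particular $\dim u=|A|\,d^2$. We define $Q$, $\beta$ and $T$ from $\sigma$ as in Section~\ref{sec:vect}.

\begin{lemma}\label{lm:ident}
We have $u\cong u(1,\sigma)$ as quasi-triangular Hopf algebras.
\end{lemma}

\begin{proof}
Since $R\in u\otimes H$, the $R$-matrix gives every $u$-module a half-braiding with all $H$-modules. By (Q2), its value on $\C_\mu$ is $c^0$. This defines a homomorphism of quasi-triangular Hopf algebras $u(1,\sigma)\to u$ which is the identity on $H$. Its image contains the first tensor factors of $R$. Among these is $x_a$, the coefficient of $\delta_0y_a$. So the homomorphism is surjective, and by Lemma~\ref{lm:dim} it is bijective.
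\end{proof}

\begin{lemma}\label{lm:rank}
The monodromy matrix $R_{21}R$ has rank $|A/T|\,d^2$.
\end{lemma}

\begin{proof}
By (Q2),
\begin{align*}
R_{21}R&=(R_0)_{21}\sum_{a,b,\lambda,\mu}\sigma(\lambda,\mu)\;y_a\delta_\lambda x_b\otimes x_a\delta_\mu y_b\\
&=\sum_{a,b,\lambda,\mu}\sigma(\mu+\gamma_a,\lambda-\gamma_a)\,\sigma(\lambda,\mu)\;y_a\delta_\lambda x_b\otimes x_a\delta_\mu y_b\\
&=\sum_{a,b,\lambda,\mu}\beta(\lambda,\mu)\;\bigl[\sigma(\gamma_a,\lambda-\gamma_a)\,y_a\delta_\lambda x_b\bigr]\otimes\bigl[\sigma(\mu,\gamma_a)^{-1}x_a\delta_\mu y_b\bigr].
\end{align*}
By (Q1), the two families in square brackets are bases of $u$, indexed by $(a,b,\lambda)$ and $(a,b,\mu)$. In these bases $R_{21}R$ is block diagonal, with $d^2$ blocks all equal to the matrix $(\beta(\lambda,\mu))_{\lambda,\mu\in A}$. The rows of this matrix are characters of $A$, and exactly $|A/T|$ of them are distinct. Distinct characters are linearly independent, so each block has rank $|A/T|$.
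\end{proof}

For $t\in T$, give $\C_t$ the trivial action and coaction of $\B$. The Yetter-Drinfeld condition then reduces to $\beta(|b|,t)=1$, so $\C_t$ is a $u$-module. By \eqref{eq:half}, both of its braidings with any $u$-module are given by $c^0$. Hence $\C_t$ is transparent.

\section{Modularization}\label{sec:mod}

\noindent\textbf{Assumption:} The quadratic form $Q$ is trivial on $T$.

\medskip
Take $(\bar\omega,\bar\sigma)$, $\kappa$ and $F$ from Section~\ref{sec:vect}. Being an exact braided tensor functor, $F$ preserves tensor algebras, quantum symmetrizers and their kernels. So the Hopf algebra $F(\B)$ is the Nichols algebra of $F(V)$, and we use the same basis for it as for $\B$. The symbol $|b|$ always means the degree in $A$.

Let $\bar u:=u(\bar\omega,\bar\sigma)$ be the quasi-Hopf algebra of $F(V)$, with generators $b\#\delta_{\bar\mu}$ and $\bar\Gamma_b$. We put $\CC=\Rep_u$ and $\DD=\Rep_{\bar u}$, and write $\kappa^1\otimes\kappa^2=\sum_{\lambda,\mu}\kappa(\lambda,\mu)\,\delta_\lambda\otimes\delta_\mu$.

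\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[(1)]
\item The formulas
\begin{equation}\label{eq:M}
M(b\#\delta_{\bar\mu})=\sum_{\lambda\in\mu+T}\kappa(|b|,\lambda)\;b\#\delta_\lambda,\qquad
M(\bar\Gamma_b)=\Gamma_b\sum_{\lambda\in A}\kappa(\lambda-|b|,|b|)^{-1}\delta_\lambda
\end{equation}
define an injective algebra homomorphism $M\colon\bar u\to u$. Restriction along $M$ is a braided tensor functor $\fun\colon\CC\to\DD$, with monoidal structure and duality isomorphism
\[
\tau_{X,Y}(x\otimes y)=\kappa^1x\otimes\kappa^2y,\qquad
\xi_X\colon\fun(X^\vee)\to\fun(X)^\vee,\quad\xi_X(f)(x)=f(S(\kappa^1)\kappa^2x).
\]
\item The pairing $\omega_\DD$ is non-degenerate, and $\fun(\FF_\CC/\Rad(\omega_\CC))\cong\FF_\DD$ as Hopf algebras in $\DD$.
\item Let $\theta$ be the twist of a ribbon element of $u$. There is a twist on $\DD$ making $\fun$ a ribbon functor if and only if $\theta_{\C_t}=\id$ for all $t\in T$. In this case $\DD$ is a modular tensor category and $\fun$ is a modularization.
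\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The functor.}
Yetter-Drinfeld modules, their tensor product and the half-braiding \eqref{eq:half} are defined in terms of the braided monoidal structure of the ambient category. So $F$ takes Yetter-Drinfeld modules over $\B$ to Yetter-Drinfeld modules over $F(\B)$. By Lemma~\ref{lm:ident}, this is a braided tensor functor $\fun\colon\CC\to\DD$ with monoidal structure $\tau$. As for any tensor functor, the duality isomorphism is determined by $\ev_{\fun(X)}\circ(\xi_X\otimes\id)=\ev_X\circ\tau_{X^\vee,X}$, which gives the stated formula.

The functor $\fun$ is the identity on vector spaces and linear maps. Hence every $h\in\bar u$ acts as a natural endomorphism of the forgetful functor of $\CC$, that is, as an element $M(h)\in u$. Thus $\fun$ is restriction along an algebra homomorphism $M$.

To compute $M$, let $x\in X$ have degree $\lambda$. The action of $F(\B)$ on $\fun(X)$ is $\act_X\circ\tau_{\B,X}$, which is the first formula in \eqref{eq:M}. By \eqref{eq:half}, the inverse half-braiding of $\fun(X)$ with $F(\B)$ is $\tau_{X,\B}^{-1}\circ c_{X,\B}^{-1}\circ\tau_{\B,X}$. We evaluate it on $1\otimes x$ using \eqref{eq:Gammab}. Since $\Gamma_bx$ has degree $\lambda-|b|$, we obtain
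\[
\sum_bM(\bar\Gamma_b)\,x\otimes b=\sum_b\kappa(\lambda-|b|,|b|)^{-1}\,\Gamma_b\,x\otimes b ,
\]
which is the second formula. By Lemma~\ref{lm:dim}, the two formulas determine $M$. This proves (1), except for injectivity.

\smallskip
\emph{Step 2: Comparing the coends.}
The maps $i_{\fun(X)}\circ(\xi_X\otimes\id)\circ\tau_{X^\vee,X}^{-1}$ are dinatural in $X\in\CC$. So there is a unique linear map $p\colon\fun(\FF_\CC)\to\FF_\DD$ with
\begin{equation}\label{eq:p}
p\circ\fun(i_X)=i_{\fun(X)}\circ(\xi_X\otimes\id)\circ\tau_{X^\vee,X}^{-1}.
\end{equation}
It is $\bar u$-linear because $i_u$ is surjective. The right-hand sides of \eqref{eq:coend} are built from the maps $i$, evaluations, coevaluations and braidings. Under the identifications $\tau$ and $\xi$, the functor $\fun$ preserves the last three, and $p$ turns $\fun(i_X)$ into $i_{\fun(X)}$. Hence $p$ is a morphism of bialgebras, and so of Hopf algebras, and
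\begin{equation}\label{eq:pullback}
\omega_\DD\circ(p\otimes p)=\omega_\CC\circ\tau_{\FF_\CC,\FF_\CC}.
\end{equation}
The form $\omega_\CC$ pairs degree $\lambda$ only with degree $-\lambda$, and there $\tau$ is a non-zero scalar. So the right-hand side of \eqref{eq:pullback} has the same rank and the same radical as $\omega_\CC$.

\smallskip
\emph{Step 3: The dimension count.}
Put $N=|\bar A|\,d^2$. By Lemma~\ref{lm:rank}, Eqs.~\eqref{eq:rankpairing} and \eqref{eq:pullback}, and Lemma~\ref{lm:dim},
\[
N=\rk\omega_\CC\le\min(\rk p,\ \rk\omega_\DD)\le\dim\FF_\DD=\dim\bar u\le N .
\]
Therefore $\dim\bar u=N$, the pairing $\omega_\DD$ is non-degenerate, and $p$ is surjective. Now \eqref{eq:pullback} gives $\ker p=\Rad(\omega_\CC)$. In particular the radical is a Hopf ideal, and $p$ induces the isomorphism in (2).

By \eqref{eq:p}, the image of $p$ in $\FF_\DD=\bar u^*$ is spanned by matrix coefficients of the modules $\fun(X)$. These vanish on $\ker M$. Since $p$ is surjective, $\ker M=0$, which completes (1).

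\smallskip
\emph{Step 4: The twist.}
For $t\in T$, the module $\fun(\C_t)$ is the unit object of $\DD$. So if $\fun$ is a ribbon functor, then $\theta_{\C_t}=\id$.

For the converse, consider the linear isomorphisms
\[
j_{X,t}:=\tau_{X,\C_t}\colon X\to X\otimes\C_t,\qquad x\mapsto\kappa(|x|,t)\,x\otimes1\qquad(X\in\CC,\ t\in T).
\]
Let $u^T\subseteq u$ be the subalgebra of elements commuting with all of them. The $j_{X,t}$ are $\bar u$-linear, so $M(\bar u)\subseteq u^T$. They raise degrees by $t$, so for $h\in u^T$ the equation $h\delta_{\lambda+t}=0$ implies $h\delta_\lambda=0$. Hence $u^T$ embeds into $\bigoplus_{\bar\lambda\in\bar A}u\delta_{\lambda'}$, which has dimension $N$ by (Q1). We conclude that $M(\bar u)=u^T$.

Now assume $\theta_{\C_t}=\id$ for all $t\in T$. As $\C_t$ is transparent, $\theta_{X\otimes\C_t}=\theta_X\otimes\id$. Since $\theta_X$ preserves degrees, $\theta$ commutes with the $j_{X,t}$. So the central invertible element of $u$ that defines $\theta$ is $M(w)$ for some $w\in\bar u$. As $M$ is injective, $w$ is central and invertible. Its action is a natural automorphism $\bar\theta$ of $\id_\DD$ with $\bar\theta_{\fun(X)}=\fun(\theta_X)$.

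The twist axioms
\[
\bar\theta_{X\otimes Y}=(\bar\theta_X\otimes\bar\theta_Y)\circ c_{Y,X}\circ c_{X,Y},\qquad\bar\theta_{X^\vee}=(\bar\theta_X)^\vee
\]
are identities in $\bar u\otimes\bar u$ and in $\bar u$. They can therefore be tested on the faithful module $X=Y=\fun(u)$, where they are the images under $\fun$ of the axioms for $\theta$. Thus $\bar\theta$ is a twist and $\fun$ is a ribbon functor. Together with (2), this proves (3).
\end{proof}

\section{Application: Ribbon structures on quasi-quantum groups}\label{sec:ribbon}

We keep the assumption $Q|_T=1$. A ribbon element of $u$ has the form $g^{-1}\boldsymbol u$, where $\boldsymbol u$ is the Drinfeld element and the pivot $g\in G$ satisfies $S^2(h)=ghg^{-1}$. The Drinfeld element acts on $\C_t$ by $\sigma(t,-t)=Q(t)^{-1}=1$. So the condition in Thm.~\ref{thm:main}\,(3) reads
\begin{equation}\label{eq:pivot}
t(g)=1\qquad\text{for all }t\in T .
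\end{equation}

\begin{example}
The distinguished family of \cite[Sec.\,7]{GLO18} has $\Lambda$ the weight lattice $\Lambda_W$ and $q=e^{\pi\mathrm i/p}$, where $p$ is divisible by all $d_i=(\alpha_i,\alpha_i)/2$. Here $A=\Lambda_W/2p\Lambda_R^\vee$ and $\sigma(\lambda,\mu)=q^{(\lambda,\mu)}$, so $T$ is generated by the elements $p\alpha_i^\vee=p\alpha_i/d_i$. We have $Q(p\alpha_i^\vee)=q^{2p^2/d_i}=1$. The standard pivot $K_{2\rho}$ satisfies \eqref{eq:pivot}, because $(2\rho,p\alpha_i^\vee)=2p$. Hence $\DD$ is modular and $\fun$ is a modularization for the whole family.
\end{example}

We next show that \eqref{eq:pivot} cannot be avoided by choosing a twist on $\DD$ that is unrelated to $u$. So Thm.~\ref{thm:main} covers every case in which $\DD$ is modular.

\begin{proposition}\label{prop:converse}
The category $\DD$ admits a ribbon structure if and only if $u$ has a ribbon element satisfying \eqref{eq:pivot}.
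\end{proposition}

\begin{proof}
One direction is Thm.~\ref{thm:main}. For the other, let $w\in\bar u$ define a twist on $\DD$.

The ratio $z$ of two twists is a monoidal automorphism of $\id_\DD$, so $z_{X^\vee}=(z_X^\vee)^{-1}$. It also satisfies $z_{X^\vee}=z_X^\vee$, and hence $z^2=1$. Thus $(1+z)/2$ is a central idempotent of $\bar u$, and there are only finitely many twists.

Rescaling the generators $F_i$ defines actions of the torus $(\C^\times)^n$ on $u$ and $\bar u$, which preserve the quasi-triangular quasi-Hopf structures. By \eqref{eq:M}, the map $M$ is equivariant. The torus permutes the finitely many twists and is connected, so it fixes $w$ and $M(w)$. Conjugation by an element of $G$ acts on $u$ as an element of the torus, so $M(w)$ commutes with $G$. It also commutes with $M(\bar u)$. By \eqref{eq:M}, $G$ and $M(\bar u)$ generate $u$, so $M(w)$ is central.

Since $\fun$ is a faithful braided tensor functor, the action of $M(w)$ is a twist on $\CC$. For this twist $\fun$ is a ribbon functor, so \eqref{eq:pivot} holds.
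\end{proof}

\begin{example}\label{ex:counter}
Let $\g=\mathfrak{sl}_2$, let $\Lambda$ be the root lattice, and let $q=e^{\pi\mathrm i/4}$. Then $G=\langle K\rangle$ has order $4$ and $KFK^{-1}=-\mathrm iF$. We have $A=\Z_4$ with $\lambda(K)=\mathrm i^\lambda$ and $\sigma(\lambda,\mu)=\mathrm i^{\lambda\mu}$. Hence $T=\{0,2\}$ and $Q(2)=\mathrm i^4=1$, so the hypothesis of \cite[Thm.\,6.7]{GLO18} is satisfied.

However, $S^2(F)=KFK^{-1}$ forces $g=K$, and $K$ acts on $\C_2$ by $-1$. So \eqref{eq:pivot} fails for every ribbon element of $u$. By Thm.~\ref{thm:main} and Prop.~\ref{prop:converse}, the $32$-dimensional quasi-Hopf algebra $\bar u$ has a non-degenerate braiding but no ribbon structure.
\end{example}

\end{document}
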